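\documentclass{amsart}
\usepackage{amssymb,amsmath,esint,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\G}{\mathbf{G}}

\begin{document}

\title[A short proof of $\ell^2$ decoupling for surfaces]{A short proof of the $\ell^2$ decoupling theorem for surfaces in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guth, Maldague and Oh proved that the $\delta$-neighborhood of every smooth surface in $\R^3$ admits an $(\ell^2,L^p)$ decoupling, $2\le p\le4$, into flat parallelograms with overlap $O(\delta^{-\e})$. We give a short proof which treats elliptic, hyperbolic and degenerate points alike and quotes no decoupling theorem. Using multilinear Kakeya and $L^4$ biorthogonality, we prove an inequality at finitely many scales for one polynomial at a time. The uniformity needed to iterate it comes from compactness.
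\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth function $\phi:\R^2\to\R$, and let
\begin{equation}
\mc M_\phi:=\{(\xi,\phi(\xi)):\xi\in[0,1]^2\}
\end{equation}
be its graph, with $\delta$-neighborhood $N_\delta(\mc M_\phi)$. We give a short proof of a theorem of Guth, Maldague and Oh \cite{GMO}. It decouples $N_\delta(\mc M_\phi)$ into pieces that are flat in the following sense, which goes back to \cite{BDK}.

\begin{definition}
For $S\subset\R^2$, put
\begin{equation}\label{flat}
\omega_\phi(S):=\sup_{u,v\in S}|\phi(u)-\phi(v)-\nabla\phi(u)\cdot(u-v)|.
\end{equation}
The set $S$ is $(\phi,\delta)$-flat when $\omega_\phi(S)\le\delta$.
\end{definition}

For a function $f$ on $\R^3$, define $f_S$ by $\widehat{f_S}=\chi_{S\times\R}\widehat f$.

\begin{theorem}[{\cite[Theorem 1.2]{GMO}}]\label{main}
Given a smooth $\phi$ and $\e>0$, there are constants $A,C$, depending only on $\phi$ and $\e$, with the following property. For each $0<\delta\le1$ there is a finite collection $\mc S_\delta$ of parallelograms such that
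\begin{enumerate}
\item $\sum_{S\in\mc S_\delta}\chi_S\le C\delta^{-\e}$,
\item each $S\in\mc S_\delta$ is $(\phi,A\delta)$-flat,
\item for all $2\le p\le4$ and all $f\in L^p(\R^3)$ with Fourier support in $N_\delta(\mc M_\phi)$,
\begin{equation}\label{maineq}
\|f\|_p\le C\delta^{-\e}\Big(\sum_{S\in\mc S_\delta}\|f_S\|_p^2\Big)^{1/2}.
\end{equation}
\end{enumerate}
\end{theorem}

In \cite{GMO}, the inequality is stated with smooth cutoffs $m_S$. The sharp version implies the smooth one. Indeed, \eqref{cut} below gives $\|f_S\|_p\lesssim\|m_S(D)f\|_p$ if $m_S=1$ on $S$, and also if $m_S$ is an affine copy of a fixed bump function with no zeros on $S$. As in the construction of \cite[Section 2.1]{GMO}, the parallelograms may stick out of $[0,1]^2$. Remark \ref{inside} shows how to keep them inside.

\subsection{Comparison to proofs in the literature}

The proof in \cite{GMO} is organized around the Hessian of $\phi$. Elliptic points are covered by the theorem of Bourgain and Demeter \cite{BD}. For perturbed hyperbolic paraboloids, Guth, Maldague and Oh build rectangles along the null directions of the Hessian, show that this family is stable under rescaling, and run a broad-narrow argument. Its narrow case uses Yang's uniform decoupling for polynomial curves \cite{Y} and the uniform decoupling of Li and Yang for polynomial sublevel sets \cite[Theorem 3.1]{LY}. Degenerate points are treated by a further induction on scales from \cite{LY}. This uses the same two theorems, together with a structure theorem for polynomials with small Hessian determinant \cite[Theorem 3.2]{LY}.

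Parts of this scheme have been revisited. Demeter and Wu \cite{DW} reproved the case $\phi=\xi_1\xi_2$ by a bilinear argument; see \cite{GLX} for bilinear estimates on other negatively curved surfaces. For the elliptic paraboloid, Lai and Xu \cite{LX} and Oliveira and Ramos \cite{OR} found elementary proofs with the sharp logarithmic constant. Li and Yang \cite{LY2} turned the treatment of degenerate points into a general principle, whose inputs include the nondegenerate case and the sublevel set theorem. We know of no earlier proof of the full theorem that avoids this scheme.

The proof below has no case distinction according to the Gaussian curvature, and it uses none of the results just mentioned. Apart from textbook facts, it relies only on the non-endpoint multilinear Kakeya inequality. There are two costs, neither of which affects Theorem \ref{main}. The constants come from compactness and are not explicit. Also, we do not recover the explicit family with overlap $O(\log\delta^{-1})$ that \cite[Theorem 2.2]{GMO} provides for perturbed hyperbolic paraboloids.

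\subsection{Example: a perturbed hyperbolic paraboloid}

For $\xi_1\xi_2$, one step of our argument decouples into squares, horizontal strips and vertical strips, of finitely many sizes. The step is valid on a neighborhood of the surface of some fixed thickness. So it applies unchanged to $\xi_1\xi_2+a\xi_1^3$ for small $a$. Rescaling the strip $[0,1]\times[0,r]$ replaces $a$ by $a/r$, so the perturbation does not stay small. We make no attempt to follow it. The new polynomial is close to some other member of a finite list, and we use the step belonging to that member.

\subsection{Proof strategy and structure of the paper}

In Section \ref{sec2} we fix one polynomial and prove a decoupling inequality at finitely many scales (Theorem \ref{step}). Its weights keep track of the decoupling constant and the overlap at the same time. The conclusion is an open condition on the polynomial. In Section \ref{sec3}, compactness makes it uniform, and iteration gives Theorem \ref{main}.

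Fixing the polynomial helps in two ways. First, the lines on a fixed polynomial graph project to finitely many directions, which settles the question of overlap. Second, unless the surface is a cylinder, a narrow set is a fixed algebraic curve. After removing finitely many points and lines, it is curved, and the classical $L^4$ argument applies.

The contribution of this paper is the formulation of Theorem \ref{step} and this use of compactness. The other ideas are known.
\begin{itemize}
\item Overlapping flat sets of different shapes are the idea of \cite{GMO}. Squares and strips also appear together in the narrow case of \cite{DW}.
\item The broad-narrow method is due to Bourgain and Guth \cite{BG}, and Lemma \ref{CF} to Fefferman and C\'ordoba \cite{F,C}.
\item Ball inflation and its iteration come from \cite{BD,BDG,BD2}.
\item Rescaling within polynomials of bounded degree, and the Taylor approximation at the end, come from \cite{Y,LY}.
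\item The principle that a good decoupling bound at one scale propagates to all scales goes back to Wolff; see \cite{G2}.
\end{itemize}

\subsection{Notations and quoted results}

Throughout, $2\le p\le4$ and $0<\e\le1$, and no constant or choice depends on $p$. Let $Q:=[0,1]^2$, and put
\[
N_\delta(\phi,S):=\{(\xi,\xi_3):\xi\in S,\ |\xi_3-\phi(\xi)|\le\delta\}.
\]
The scales $r,\rho,K,R$ are powers of two, and $\mc D_r$ is the set of closed squares of the grid $r\mathbb Z^2$. We write $cP$ for the concentric dilate of an interval, parallelogram or strip $P$. A \emph{list} may contain repetitions.

Until the last step of the proof, the functions being decoupled lie in $L^2$ and have bounded Fourier support. Null sets of frequencies can therefore be ignored. Bernstein's inequality gives $\|F\|_p\lesssim\|F\|_2$ when the Fourier support lies in a fixed bounded set.

Fourier restriction to a half-space is bounded on $L^p$, by the theorem of M.~Riesz. Hence
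\begin{equation}\label{cut}
\|f_\Omega\|_p\lesssim_k\|f\|_p
\end{equation}
if $\Omega$ is a Boolean combination of $k$ half-planes. Let $P_1,\dots,P_k$ be parallelograms or strips. Applying \eqref{cut} to $f_{P_j}$ and $\Omega=P_j\setminus\bigcup_{i<j}P_i$, we get
\begin{equation}\label{union}
\|f_{P_1\cup\dots\cup P_k}\|_p^2\lesssim_k\sum_j\|f_{P_j}\|_p^2.
\end{equation}

We use the multilinear Kakeya inequality of Bennett, Carbery and Tao \cite{BCT} in the following rescaled form. A short proof is in \cite[Theorem 1, Corollaries 5 and 6]{G}.

\begin{theorem}\label{kakeya}
Let $\Lambda_1,\Lambda_2,\Lambda_3\subset S^2$ be compact, with $\det(n_1,n_2,n_3)\ne0$ for all $n_i\in\Lambda_i$. Let $R\ge1$, and let $\mathbb T_i$ be a finite list of tubes, each contained in the $R$-neighborhood of a line with direction in $\Lambda_i$. Then for all $c_T\ge0$, all $\gamma>0$ and every ball $B$ of radius $R^2$,
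\[
\fint_B\prod_{i=1}^3\Big(\sum_{T\in\mathbb T_i}c_T\chi_T\Big)^{1/2}\le C_{\gamma,\Lambda_1,\Lambda_2,\Lambda_3}R^\gamma\prod_{i=1}^3\Big(R^{-2}\sum_{T\in\mathbb T_i}c_T\Big)^{1/2}.
\]
\end{theorem}

\section{A single polynomial}\label{sec2}

\begin{theorem}[One step of decoupling]\label{step}
Let $\phi$ be a polynomial. There are $\delta_0>0$, a finite list $\mc P$ of parallelograms $P\subset Q$, and numbers $0<\sigma_P\le1/2$ such that
\begin{enumerate}
\item $\sum_{P\in\mc P}\sigma_P^{\e}\chi_P\le1$,
\item $\omega_\phi(P)<\sigma_P$ for each $P\in\mc P$,
\item for all $f$ with Fourier support in $N_{\delta_0}(\phi,Q)$,
\begin{equation}
\|f\|_p^2\le\sum_{P\in\mc P}\sigma_P^{-\e}\|f_P\|_p^2.
\end{equation}
\end{enumerate}
\end{theorem}

If $\phi$ is affine, take $\mc P=\{Q\}$ and $\sigma_Q=1/2$. For the rest of the section, $\phi$ is a fixed polynomial of degree $d\ge2$, and \emph{all constants may depend on $\phi$ and $\e$}.

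\subsection{Construction of the family \texorpdfstring{$\mc F_r$}{F}}

Call a line in $\R^2$ a \emph{ruling} if $\phi$ is affine on it.

\begin{lemma}
The rulings have at most $d$ directions.
\end{lemma}

\begin{proof}
The coefficient of $t^d$ in $\phi(\xi+te)$ is $\phi_d(e)$, where $\phi_d\neq0$ is the homogeneous part of degree $d$. So the direction $e$ of a ruling satisfies $\phi_d(e)=0$.
\end{proof}

Let $r\le1$. For each of these directions, tile the plane by parallel closed strips of width $r$. Let $\mc F_r$ consist of those strips that contain a ruling, together with all squares in $\mc D_r$. Then
\begin{equation}\label{family}
\sum_{P\in\mc F_r}\chi_{3P}\lesssim1,\qquad\text{and}\qquad\omega_\phi(3P\cap Q)\lesssim r\quad\text{for }P\in\mc F_r.
\end{equation}
The first bound follows from the lemma. For the second, note that the expression in \eqref{flat} is locally Lipschitz in $(u,v)$. It vanishes when $u=v$, and when $u,v$ lie on a common ruling.

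For a finite set $\mc R$ of scales, define a seminorm by
\begin{equation}
\|F\|_{\mc R}^2:=\sum_{r\in\mc R}r^{-\e}\sum_{P\in\mc F_r}\|F_P\|_p^2.
\end{equation}

\subsection{The narrow estimate}

We first recall the classical estimate for a curved cylinder.

\begin{lemma}\label{CF}
Let $h$ be smooth with $h''\ne0$ on a compact interval $I$, and let $\zeta_1,\zeta_2,\zeta_3$ be linear coordinates on frequency space. Let $\rho\le1\le L$. Suppose that $I_j\subset I$ are intervals of length at most $L\rho$, and that each interval of length $\rho$ meets at most $L$ of them. If $F_j$ has Fourier support in $\{\zeta_1\in I_j,\ |\zeta_2-h(\zeta_1)|\le L\rho^2\}$, then
\[
\Big\|\sum_jF_j\Big\|_p^2\lesssim_{h,I,L}\sum_j\|F_j\|_p^2.
\]
\end{lemma}

\begin{proof}
Enclose the $j$th support in $\Pi_j\times\R$, where $\Pi_j$ is a parallelogram over $I_j$ within $O(\rho^2)$ of the graph of $h$. The Fourier restrictions $T_j$ to the sets $\Pi_j\times\R$ are uniformly bounded on $L^p$. By interpolation, it suffices to bound the operator $(H_j)\mapsto\sum T_jH_j$ from $\ell^2(L^p)$ to $L^p$ for $p=2$ and $p=4$. The first case is Plancherel's theorem.

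If $a,b,a',b'\in I$ and $a+b=a'+b'$, then
\[
|h(a)+h(b)-h(a')-h(b')|=\Big|\int_0^{a'-a}\!\!\int_0^{b'-a}h''(a+t+u)\,dt\,du\Big|\gtrsim|a'-a||b'-a|.
\]
When the left side is $O(\rho^2)$, the pairs $\{a,b\}$ and $\{a',b'\}$ agree up to $O(\rho)$. So the sets $\Pi_j+\Pi_k$ have bounded overlap, and
\[
\Big\|\sum_jT_jH_j\Big\|_4^4\lesssim\sum_{j,k}\|T_jH_j\cdot T_kH_k\|_2^2\lesssim\Big(\sum_j\|H_j\|_4^2\Big)^2.\qedhere
\]
\end{proof}

Let $\Phi(\xi):=(\xi,\phi(\xi))$, and let $n(\xi)$ be the upward unit normal at $\Phi(\xi)$. The narrow sets are
\[
Z_\nu:=\{\xi\in3Q:n(\xi)\cdot\nu=0\},\qquad\nu\in S^2.
\]

\begin{lemma}\label{narrow}
Let $\nu\in S^2$ and $0<\eta\le1$. There are an open set $U\supset Z_\nu$ and scales $\rho<r\le\eta$ such that
\[
\|F\|_p^2\le\eta\|F\|_{\{r,\rho\}}^2
\]
for all $F$ with Fourier support in $N_{\rho^2}(\phi,U\cap3Q)$.
\end{lemma}

\begin{proof}
We have $Z_\nu=Z\cap3Q$, where $Z\subset\R^2$ is the zero set of the polynomial $q_\nu:=\nu_1\partial_1\phi+\nu_2\partial_2\phi-\nu_3$. Suppose first that $q_\nu\not\equiv0$.

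\smallskip
\emph{The exceptional set.} We claim that there is a finite union $X$ of points and rulings such that $\Phi(Z)$ is a smooth curve with nonzero curvature near each point of $\Phi(Z\setminus X)$.

By B\'ezout's theorem, coprime polynomials have finitely many common zeros. So it suffices to treat the zero set of one irreducible factor $q\in\R[\xi_1,\xi_2]$ of $q_\nu$. The vector field $Y:=\partial_2q\,\partial_1-\partial_1q\,\partial_2$ is tangent to this zero set. The desired conclusion holds at each zero of $q$ where the polynomial vector $\kappa:=Y\Phi\times Y^2\Phi$ is nonzero. If $q$ and $\kappa$ have finitely many common zeros, we put them in $X$. Otherwise, B\'ezout's theorem shows that $q$ divides $\kappa$, and that $q$ has a zero with $\nabla q\ne0$. Near that zero, $\Phi(\{q=0\})$ is a smooth curve of zero curvature, hence a segment. Thus $q$ vanishes on a ruling and, being irreducible, nowhere else. We put this ruling in $X$. This proves the claim.

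\smallskip
\emph{Choice of $r$.} Let $W$ be the union of the squares in $\mc F_r$ containing one of these points and the strips in $\mc F_r$ containing one of these rulings. Its interior $W^\circ$ contains $X$. The number of squares and strips is bounded independently of $r$. By \eqref{union}, we can fix $r\le\eta$ so small that
\begin{equation}\label{near}
\|F_W\|_p^2\le C_\nu r^\e\|F\|_{\{r\}}^2\le\tfrac\eta2\|F\|_{\{r\}}^2.
\end{equation}

\smallskip
\emph{Choice of $\rho$.} Cover the compact set $Z_\nu\setminus W^\circ$ by finitely many small open squares $V_j$ with the following property. In suitable orthonormal coordinates, $\Phi(Z\cap2V_j)$ lies on an arc $\{(t,h(t),k(t)):t\in\frac12I\}$, where $h,k$ are smooth and $h''\ne0$ on the compact interval $I$. For small $\rho$, put
\[
U:=W^\circ\cup\bigcup_j\{\xi\in V_j:\operatorname{dist}(\xi,Z)<\rho^2\},\qquad\Omega_j:=V_j\setminus\Big(W\cup\bigcup_{i<j}V_i\Big).
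\]
Then $F-F_W=\sum_jF_{\Omega_j}$. In the rest of this paragraph, constants may depend on $\nu$, $r$ and the $V_j$, but not on $\rho$. For $\theta\in\mc D_\rho$, the Fourier support of $F_{\Omega_j\cap\theta}$ has diameter $O(\rho)$ and lies within $O(\rho^2)$ of the $j$th arc. Only $O(1)$ of these supports come within $O(\rho)$ of a given point of the arc. So Lemma \ref{CF} and \eqref{cut} give
\[
\|F-F_W\|_p^2\lesssim\sum_j\sum_{\theta\in\mc D_\rho}\|F_{\Omega_j\cap\theta}\|_p^2\lesssim\sum_{\theta\in\mc D_\rho}\|F_\theta\|_p^2\le\rho^\e\|F\|_{\{\rho\}}^2.
\]
Take $\rho<r$ so small that $\|F-F_W\|_p^2\le\frac\eta2\|F\|_{\{\rho\}}^2$. Together with \eqref{near}, this proves the lemma when $q_\nu\not\equiv0$.

\smallskip
\emph{Cylinders.} If $q_\nu\equiv0$, then $\phi=h(t)+cu$ in rotated coordinates $(t,u)$ on $\R^2$, with $h''\not\equiv0$. Every line $t=\text{const}$ is a ruling. Take $X=\{h''(t)=0\}$ and $U=\R^2$, and choose $W$ and $r$ as before. The set $3Q\setminus W$ is covered by finitely many strips of $\mc F_r$ in this direction on which $h''\ne0$. On each of them, apply Lemma \ref{CF} with $\zeta_1=t$ and $\zeta_2=\xi_3-cu$, using the parallel strips of $\mc F_\rho$ in place of the squares $\theta$. This again gives $\|F-F_W\|_p^2\lesssim_{\nu,r}\rho^\e\|F\|_{\{\rho\}}^2$, and we conclude as before.
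\end{proof}

\subsection{The broad-narrow analysis}

Given $K\geq1$, let $\mc T$ be the finite set of triples $\tau=(\tau_1,\tau_2,\tau_3)$ of squares in $\mc D_{1/K}$, contained in $3Q$, such that
\[
\det\big(n(\xi^1),n(\xi^2),n(\xi^3)\big)\ne0\qquad\text{for all }\xi^i\in3\tau_i.
\]

\begin{lemma}\label{dichotomy}
Let $0<\eta\le1$. There are $K\geq1$, $0<\delta_1\le1$ and a finite set $\mc R$ of scales at most $\eta$ such that
\begin{equation}\label{dich}
\|F\|_p\le\eta^{1/2}\|F\|_{\mc R}+C_\eta\sum_{\tau\in\mc T}\prod_{i=1}^3\|F_{\tau_i}\|_2^{1/3}
\end{equation}
for all $F$ with Fourier support in $N_{\delta_1}(\phi,3Q)$.
\end{lemma}

\begin{proof}
For an open set $U$, the condition $Z_\nu\subset U$ is open in $\nu$. Since $S^2$ is compact, we can choose finitely many sets $U_1,\dots,U_l$ from Lemma \ref{narrow} so that every $Z_\nu$ lies in one of them. Let $\mc R$ consist of the associated scales $r_k,\rho_k$, and let $\delta_1:=\min\rho_k^2$.

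If $\xi^k\in3Q\setminus U_k$ for $k=1,\dots,l$, then the normals $n(\xi^k)$ span $\R^3$. Otherwise, all the $\xi^k$ would lie in one $Z_\nu$, and hence in one $U_k$. As $\prod_k(3Q\setminus U_k)$ is compact, the largest determinant formed from three of these normals is bounded away from zero. By uniform continuity, we can therefore fix $K$ so large that the following holds. If a collection of squares of $\mc D_{1/K}$ in $3Q$ contains no triple from $\mc T$, then its union lies in some $U_k$.

Let $\lambda$ be the sum over $\mc T$ in \eqref{dich}. The squares $\theta\in\mc D_{1/K}$ with $\|F_\theta\|_2>\lambda$ contain no triple from $\mc T$, so their union $\Omega$ lies in some $U_k$. Hence $\|F_\Omega\|_p\le\eta^{1/2}\|F_\Omega\|_{\mc R}$. Moreover, $\|F-F_\Omega\|_2\le3K\lambda$. By Bernstein's inequality, both $\|F-F_\Omega\|_p$ and $\|F-F_\Omega\|_{\mc R}$ are $O_\eta(\lambda)$. The triangle inequality gives \eqref{dich}.
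\end{proof}

We next localize this inequality. Fix a function $\psi$ on $\R^3$ with $\psi(y)\sim(1+|y|)^{-5}$ and with Fourier support in the unit ball. To obtain one, convolve $(1+|y|)^{-5}$ with a nonzero, nonnegative Schwartz function having such Fourier support. Put
\[
\psi_x(y):=\psi\big((x-y)/R\big),\qquad w_R(y):=R^{-3}\psi(y/R)^2,
\]
so that $\|g\psi_x\|_2^2=R^3\,|g|^2*w_R(x)$. For $\theta\in\mc D_{1/R}$, the function $f_\theta\psi_x$ has Fourier support in $3\theta\times\R$. So if $\Omega$ is a union of squares of $\mc D_{1/R}$, Plancherel's theorem gives
\begin{equation}\label{orth}
|f_\Omega|^2*w_R\lesssim\sum_{\theta\in\mc D_{1/R}:\,\theta\subset\Omega}|f_\theta|^2*w_R.
\end{equation}
For $\tau\in\mc T$ and $R\ge K$, define
\[
G_{i,R}:=\sum_{\theta\in\mc D_{1/R}:\,\theta\subset3\tau_i}|f_\theta|^2*w_R,\qquad\G_R:=(G_{1,R}G_{2,R}G_{3,R})^{1/3},
\]
\[
M_\tau(R):=\|\G_R\|_{p/2},\qquad E(R):=\sum_{\theta\in\mc D_{1/R}}\|f_\theta\|_p^2.
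\]
By the inequalities of H\"older, Minkowski and Young,
\begin{equation}\label{trivial}
M_\tau(R)\lesssim E(R).
\end{equation}

\begin{proposition}\label{local}
Let $\eta,K,\mc R$ be as in Lemma \ref{dichotomy}, and let $R$ be large depending on $\eta$. If $f$ has Fourier support in $N_{1/R}(\phi,Q)$, then
\begin{equation}\label{localeq}
\|f\|_p^2\le C\eta\sum_{r\in\mc R}r^{-\e}\sum_{P\in\mc F_r}\|f_{3P}\|_p^2+C_\eta R^3\sum_{\tau\in\mc T}M_\tau(R).
\end{equation}
Here $C$ does not depend on $\eta$, and neither constant depends on $R$.
\end{proposition}

\begin{proof}
For large $R$, Lemma \ref{dichotomy} applies to $F=f\psi_x$ for every $x$. If $P$ is a square or strip of width at least $1/R$, then $F_P=(f_{3P}\psi_x)_P$. So \eqref{cut} and \eqref{orth} give
\[
\|F_P\|_p\lesssim\|f_{3P}\psi_x\|_p,\qquad\|F_{\tau_i}\|_2^2\le\|f_{3\tau_i}\psi_x\|_2^2\lesssim R^3G_{i,R}(x).
\]
Squaring \eqref{dich}, we obtain
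\[
\|f\psi_x\|_p^2\le C\eta\sum_{r\in\mc R}r^{-\e}\sum_{P\in\mc F_r}\|f_{3P}\psi_x\|_p^2+C_\eta R^3\sum_{\tau\in\mc T}\G_R(x).
\]
Now take $L^{p/2}$ norms in $x$. For any $g$, the function $x\mapsto\|g\psi_x\|_p^2$ has norm $R^{6/p}\|\psi\|_p^2\|g\|_p^2$. Dividing by $R^{6/p}\|\psi\|_p^2\gtrsim1$ gives \eqref{localeq}.
\end{proof}

\subsection{Bourgain--Demeter iteration at finitely many scales}

The broad term is controlled by the usual ball inflation lemma, which needs no lower bound on the curvature. We include the proof.

\begin{lemma}[Ball inflation]\label{inflation}
Let $\tau\in\mc T$ and $R\ge K$. If $f$ has Fourier support in $N_{R^{-2}}(\phi,Q)$, then
\[
M_\tau(R)\lesssim_\tau R^{\e/4}M_\tau(R^2)^{1/2}E(R)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $s:=2p/(p+2)$. Since $2\le p\le4$,
\begin{equation}\label{exponents}
s\ge1,\qquad\frac p2\le\frac{3s}2,\qquad\frac1s=\frac12\Big(1+\frac2p\Big).
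\end{equation}
Fix $x$, and let $B:=B(x,R^2)$ and $d\mu(y):=w_{R^2}(x-y)\,dy$. For $\theta\in\mc D_{1/R}$, put
\[
g_\theta:=|f_\theta|^2*w_R,\qquad a_\theta:=\|g_\theta\|_{L^s(\mu)},\qquad\alpha_i:=\sum_{\theta\subset3\tau_i}a_\theta.
\]
We discard the squares with $f_\theta=0$, so that $a_\theta>0$.

Let $n_\theta$ be the normal at the center of $\theta$. By Taylor's theorem, $\widehat{g_\theta}$ is supported where $|\zeta\cdot n_\theta|\lesssim R^{-2}$. Hence $g_\theta(y)=\int g_\theta(y+tR^2n_\theta)\beta(t)\,dt$ for a fixed Schwartz function $\beta$ on $\R$. Tile $\R^3$ by infinite tubes $T$ parallel to $n_\theta$, with $R\times R$ square cross-section. For $y\in B\cap T$,
\begin{equation}\label{tube}
g_\theta(y)^s\lesssim\int_\R g_\theta(y+tR^2n_\theta)^s(1+|t|)^{-10}\,dt\lesssim R^2\int_Tg_\theta^s\,d\mu.
\end{equation}
The first inequality is H\"older's. The second uses two facts. The function $g_\theta$, like $w_R$, changes by a bounded factor over distances $O(R)$. And the density of $\mu$ is $\gtrsim R^{-6}(1+|t|)^{-10}$ on the cross-section of $T$ through $y+tR^2n_\theta$.

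By Jensen's inequality,
\[
G_{i,R}^s\le\alpha_i^{s-1}\sum_{\theta\subset3\tau_i}a_\theta^{1-s}g_\theta^s.
\]
By \eqref{tube}, the right side is bounded on $B$ by a sum $\sum c_T\chi_T$ over tubes with directions in $n(3\tau_i)$, where $\sum c_T\lesssim R^2\alpha_i^s$. Theorem \ref{kakeya} and \eqref{exponents} give
\begin{equation}\label{afterkakeya}
\Big(\fint_B\G_R^{p/2}\Big)^{2/p}\le\Big(\fint_B\G_R^{3s/2}\Big)^{2/(3s)}\lesssim_\tau R^{\e/4}(\alpha_1\alpha_2\alpha_3)^{1/3}.
\end{equation}

Next, put $H(x):=\sum_{\theta}\|g_\theta\|_{L^{p/2}(\mu)}$. By H\"older's inequality with \eqref{exponents}, and then Cauchy--Schwarz,
\[
\alpha_i\le\Big(\sum_{\theta\subset3\tau_i}\|g_\theta\|_{L^1(\mu)}\Big)^{1/2}H(x)^{1/2}\lesssim G_{i,R^2}(x)^{1/2}H(x)^{1/2}.
\]
The last step uses $w_R*w_{R^2}\lesssim w_{R^2}$ and \eqref{orth} at scale $R^2$. So the right side of \eqref{afterkakeya} is $\lesssim R^{\e/4}\G_{R^2}(x)^{1/2}H(x)^{1/2}$.

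Take $L^{p/2}$ norms in $x$. The left side of \eqref{afterkakeya} becomes $M_\tau(R)$, by Fubini's theorem. Since $\|H\|_{p/2}\lesssim\sum_\theta\|g_\theta\|_{p/2}\lesssim E(R)$, the lemma follows from Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
Let $\eta>0$ be small, and take $K,\mc R$ from Lemma \ref{dichotomy}. For large $R$, put
\[
m:=\lceil16/\e\rceil,\qquad R_j:=R^{2^j},\qquad\delta_0:=1/R_m.
\]
Let $f\ne0$ have Fourier support in $N_{\delta_0}(\phi,Q)$, and set $\Sigma:=\sum_{j=0}^mR_j^\e E(R_j)$. Fix $\tau\in\mc T$ and write $b_j:=M_\tau(R_j)/\Sigma$. Lemma \ref{inflation} and \eqref{trivial} give
\[
b_j\lesssim_\eta R_j^{-\e/4}b_{j+1}^{1/2}\quad(0\le j<m),\qquad b_m\lesssim1.
\]
Since $R_j^{2^{-j}}=R$, it follows that $b_0\lesssim_\eta R^{-m\e/4}\le R^{-4}$. So we can fix $R\ge1/\eta$, independently of $f$, such that the last term in \eqref{localeq} is at most $\eta\Sigma$.

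Add the scales $1/R_0,\dots,1/R_m$ to $\mc R$. As $\|f_\theta\|_p\lesssim\|f_{3\theta}\|_p$ and $f=f_Q$, we get
\begin{equation}\label{almost}
\|f\|_p^2\lesssim\eta\sum_{r\in\mc R}r^{-\e}\sum_{P\in\mc F_r}\|f_{3P\cap Q}\|_p^2,
\end{equation}
with a constant independent of $\eta$.

It remains to cut the sets $3P\cap Q$ into parallelograms. Those with interior are convex polygons with at most six sides, hence unions of at most four triangles. A triangle is the union of three parallelograms, each spanned by one vertex and the three midpoints of the sides. So $3P\cap Q$ is a union of at most twelve parallelograms $P'$.

Let $\mc P$ list all these $P'$, for $r\in\mc R$ and $P\in\mc F_r$, and put $\sigma_{P'}:=C_0r$. By \eqref{family}, item (2) holds for a suitable $C_0$ independent of $\eta$. By \eqref{family}, \eqref{almost} and \eqref{union},
\[
\sum_{P'\in\mc P}\sigma_{P'}^\e\chi_{P'}\lesssim\sum_{r\le\eta\text{ dyadic}}r^\e\lesssim\eta^\e,\qquad\|f\|_p^2\lesssim\eta\sum_{P'\in\mc P}\sigma_{P'}^{-\e}\|f_{P'}\|_p^2.
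\]
These constants do not depend on $\eta$. For small $\eta$, we obtain items (1) and (3), as well as $\sigma_{P'}\le1/2$.
\end{proof}

\section{General manifolds}\label{sec3}

We first prove a uniform statement for polynomials, and then deduce Theorem \ref{main}.

\begin{theorem}\label{poly}
For each $d\geq2$ there is $A=A(d,\e)$ with the following property. Let $\phi$ be a polynomial of degree at most $d$, let $S_0$ be a parallelogram with $\omega_\phi(S_0)\le\sigma$, and let $0<\delta\le\sigma$. Then there is a finite list $\mc S$ of parallelograms $S\subset S_0$ such that
\begin{enumerate}
\item $\sum_{S\in\mc S}\chi_S\le(\sigma/\delta)^\e$,
\item each $S\in\mc S$ is $(\phi,A\delta)$-flat,
\item for all $f$ with Fourier support in $N_\delta(\phi,S_0)$,
\begin{equation}
\|f\|_p^2\le(\sigma/\delta)^\e\sum_{S\in\mc S}\|f_S\|_p^2.
\end{equation}
\end{enumerate}
\end{theorem}

\subsection*{Step 1. Compactness}

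Let $\mc B$ be the set of polynomials of degree at most $d$ with $\phi(0)=0$, $\nabla\phi(0)=0$ and $\omega_\phi(Q)\le1$. These conditions give $|\phi|\le1$ on $Q$, so $\mc B$ is compact.

Suppose that $\delta_0$, $\mc P$ and $(\sigma_P)$ satisfy Theorem \ref{step} for $\phi\in\mc B$. Then $\delta_0/2$, $\mc P$ and $(\sigma_P)$ satisfy it for every $\tilde\phi\in\mc B$ close to $\phi$. Indeed, item (1) does not involve $\phi$, item (2) consists of finitely many strict inequalities, and $N_{\delta_0/2}(\tilde\phi,Q)\subset N_{\delta_0}(\phi,Q)$.

So finitely many choices serve all of $\mc B$. In particular, there is $A=A(d,\e)\geq2$ such that Theorem \ref{step} holds for every $\phi\in\mc B$ with
\begin{equation}\label{uniform}
\delta_0\ge1/A\qquad\text{and}\qquad\sigma_P\ge1/A\quad\text{for all }P\in\mc P.
\end{equation}

\subsection*{Step 2. Iteration}

We prove Theorem \ref{poly} by induction on $\lfloor\log_2(\sigma/\delta)\rfloor$. If $\sigma/\delta\le A$, take $\mc S=\{S_0\}$. Suppose that $\sigma/\delta>A$.

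The statement is unchanged if we make an affine change of the variable $\xi$, subtract an affine function from $\phi$, or multiply $\phi,\sigma,\delta$ by a common positive factor. Each operation comes from an affine map of frequency space that takes vertical lines to vertical lines. So we may assume that $S_0=Q$, $\sigma=1$ and $\phi\in\mc B$.

Take $\mc P$ from Step 1. By \eqref{uniform}, we have $\delta<\delta_0$ and $\delta<\sigma_P\le1/2$. The induction hypothesis, with $(P,\sigma_P)$ in place of $(S_0,\sigma)$, gives a list $\mc S_P$ of $(\phi,A\delta)$-flat parallelograms in $P$. Let $\mc S$ be the concatenation of these lists. Then
\[
\sum_{S\in\mc S}\chi_S\le\sum_{P\in\mc P}(\sigma_P/\delta)^\e\chi_P\le\delta^{-\e},
\]
and
\[
\|f\|_p^2\le\sum_{P\in\mc P}\sigma_P^{-\e}(\sigma_P/\delta)^\e\sum_{S\in\mc S_P}\|f_S\|_p^2=\delta^{-\e}\sum_{S\in\mc S}\|f_S\|_p^2.
\]
This proves Theorem \ref{poly}.\qed

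\subsection*{Step 3. Smooth functions}

We now prove Theorem \ref{main}, by the approximation argument of \cite[Section 2.3]{LY}. Let $\phi$ be smooth and $d:=\lceil1/\e\rceil+1$. Tile $[-2,3]^2$ by $O(\delta^{-2\e})$ equal squares $J$ of side at most $\delta^\e$. Let $\phi_J$ be the Taylor polynomial of $\phi$ of degree $d$ at the center of $J$. On $J$ we have $|\phi-\phi_J|+|\nabla(\phi-\phi_J)|\lesssim\delta$, and so
\[
|\omega_\phi(S)-\omega_{\phi_J}(S)|\lesssim\delta\qquad\text{for all }S\subset J.
\]

Let $f\in L^2$ have Fourier support in $N_{2\delta}(\mc M_\phi)$. For a suitable $C_1=C_1(\phi,\e)$, we have $\omega_{\phi_J}(J)\le C_1$, and $f_J$ has Fourier support in $N_{C_1\delta}(\phi_J,J)$. Apply Theorem \ref{poly} to each $\phi_J$ on $J$, with $(C_1,C_1\delta)$ in place of $(\sigma,\delta)$, and concatenate the lists. The resulting parallelograms are $(\phi,O(\delta))$-flat and have overlap at most $4\delta^{-\e}$. By the triangle inequality and Cauchy--Schwarz,
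\[
\|f\|_p^2\lesssim\delta^{-2\e}\sum_J\|f_J\|_p^2\le\delta^{-3\e}\sum_S\|f_S\|_p^2.
\]
By the overlap bound, no parallelogram occurs more than $4\delta^{-\e}$ times. Deleting repetitions, and running the argument with $\e/2$ in place of $\e$, gives \eqref{maineq}.

Finally, let $f\in L^p$ have Fourier support in $N_\delta(\mc M_\phi)$. For large $L$, the function $f\,\psi(\cdot/L)/\psi(0)$ lies in $L^2$ and has Fourier support in $N_{2\delta}(\mc M_\phi)$. It tends to $f$ in $L^p$ as $L\to\infty$. By \eqref{cut}, we may pass to the limit in \eqref{maineq}. This proves Theorem \ref{main}.\qed

\begin{remark}\label{inside}
Suppose that $\delta\le1/8$, and that one uses smooth cutoffs equal to one on $\frac32S$. Then all the parallelograms can be taken inside $Q$. To see this, run Step 3 on $Q$, for Fourier supports in $N_{C\delta}(\phi,Q)$ with $C$ large. This gives parallelograms $S\subset Q$ which handle $f_Q$. The rest of $f$ lies over four corner squares, such as $[-2\delta,0]^2$, and four rectangles, such as $\Delta=[0,1]\times[-2\delta,0]$. For the corner, add the square $[0,8\delta]^2$ to the family.

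For $\Delta$, choose a line $\xi_2=b\in(0,\delta)$ through no vertex of any $S$, and let $I_S\times\{b\}$ be its intersection with $S$. Compress $\Delta$ affinely onto $[0,1]\times[b-t,b]$, apply the inequality on $Q$ to the transformed $f_\Delta$, undo the compression, and let $t\to0$. The pieces converge in $L^2$, and hence in $L^p$. Thus
\[
\|f_\Delta\|_p^2\lesssim\delta^{-2\e}\sum_S\|f_{I_S\times[-2\delta,0]}\|_p^2.
\]
It therefore suffices to add the rectangles $I_S\times[0,8\delta]$ and delete repetitions as before. They are $(\phi,O(\delta))$-flat and have overlap $O(\delta^{-\e})$, and their $\frac32$-dilates contain the sets $I_S\times[-2\delta,0]$.
\end{remark}

\end{document}
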